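\documentclass[a4paper]{amsart}

\usepackage[a4paper,width={16cm},left=2.5cm,bottom=3cm,top=3cm]{geometry}
\usepackage[english]{babel}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Rp}{\mathbb{R}^{N+1}_+}
\newcommand{\Sp}{\mathbb{S}^N_+}
\newcommand{\la}{\lambda}
\newcommand{\e}{\varepsilon}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\nH}[1]{\lVert#1\rVert_{\mathcal H}}
\newcommand{\nL}[1]{\lVert#1\rVert_{\mathcal L}}
\newcommand{\dual}[2]{\langle #1,#2\rangle}
\newcommand{\ps}[2]{(#1,#2)_{\mathcal L}}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\dive}{div}
\DeclareMathOperator{\Dom}{Dom}

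\begin{document}

\title[Fractional parabolic equations with Hardy-type potentials]
{Local asymptotics for fractional parabolic equations\\
with Hardy-type potentials: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The classification of local asymptotic profiles obtained by Felli, Primo and
Siclari for fractional heat equations with a Hardy-type potential is given a
short proof. Their blow-up analysis is replaced by one spectral gap
inequality, which shows that the Almgren-Poon frequency approaches its limit
at an integrable rate.
\end{abstract}

\maketitle

\section{Introduction}\label{sec-intro}

We consider the nonlocal parabolic equation
\begin{equation}\label{eq-w}
(\partial_t-\Delta)^sw=\frac1{\kappa_s}\Big(\frac{\mu}{|x|^{2s}}+g\Big)w
\quad\text{in }\R^N\times(t_0-T,t_0),
\end{equation}
with $T>0$, $s\in(0,1)$, $N>2s$ and
\begin{equation}\label{hp-mu}
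\mu<\kappa_s\Lambda_{N,s},\qquad
\kappa_s:=\frac{\Gamma(1-s)}{2^{2s-1}\Gamma(s)},\qquad
\Lambda_{N,s}:=2^{2s}\frac{\Gamma^2\big(\frac{N+2s}4\big)}{\Gamma^2\big(\frac{N-2s}4\big)}.
\end{equation}
Felli, Primo and Siclari \cite{FPS} proved that, under parabolic rescaling at
$(0,t_0)$, every nontrivial solution behaves like a power of the scale times
the trace of an eigenfunction of a weighted Ornstein-Uhlenbeck operator. The
aim of this paper is to give a simpler proof of their result in its full
generality, see Theorems \ref{thm-W} and \ref{thm-w}.

The potential $g$ is required to satisfy, for some $C_g>0$ and $\e\in(0,2s)$,
\begin{align}
&g_t\in L^1\big((t_0-T,t_0),L^{\frac N{2s}}(\R^N)\big)\cap
L^\infty_{loc}\big((t_0-T,t_0),L^{\frac N{2s}}(\R^N)\big),\label{hp-gt}\\
&|g|+|x\cdot\nabla g|\le C_g(1+|x|^{-2s+\e})
\quad\text{a.e. in }\R^N\times(t_0-T,t_0).\label{hp-g}
\end{align}
Derivatives are distributional, and we use the representative of $g$ which is
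continuous in $t$ with values in $L^1_{loc}(\R^N)$. These conditions follow
from those of \cite{FPS}, where it is also assumed that $g$ and $g_t$ belong to
$L^r((t_0-T,t_0),L^{\frac N{2s}}(\R^N))$ for some $r>1$.

The parabolic frequency function goes back to Poon \cite{P}. It was combined
with a blow-up analysis in \cite{FP} to classify asymptotic profiles for $s=1$,
while the stationary version of \eqref{eq-w} was treated in \cite{FF}. For
fractional powers of the heat operator, the extension of Caffarelli and
Silvestre \cite{CS} was developed in \cite{NS,ST,BCS}. Monotonicity formulas,
unique continuation and blow-up profiles for $\mu=0$ are studied in
\cite{ST,BG,AT,ABDG}.

The proof in \cite{FPS}, the only one we know, first shows that the frequency
has a limit. A compactness argument then gives limits of rescalings along
subsequences, and these are identified through the equality case of the
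Cauchy-Schwarz inequality. Further arguments provide upper and lower power
bounds for the height function, the existence of its normalized limit, the
positivity of that limit (by contradiction), and the independence of the
profile from the subsequence.

We keep only the first of these steps. In self-similar variables the extended
problem reads $V'+AV=B(\sigma)V$, where $A$ is the Ornstein-Uhlenbeck operator,
$\sigma$ is a logarithmic time, and $B(\sigma)$ decays exponentially. Let $Z$ be
$V$ divided by its Gaussian $L^2$-norm and let $F$ be the frequency. The
monotonicity formula says that $F$ has a limit $\gamma$ and also that $Z'$ is
square integrable. The equation for $Z$ is
\[
(A-F)Z=BZ-Z'.
\]
By the spectral gap, the distance of $Z$ from $\ker(A-\gamma)$ is therefore
square integrable. Since $F-\gamma$ is quadratic in this distance, up to an
exponentially small error, $F-\gamma$ is integrable. As $-F$ is the logarithmic
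derivative of the norm of $V$, this gives the exact rate and the nondegeneracy
together, and the profile is found by integrating finitely many scalar
equations.

The preliminaries become shorter as well. Coercivity is proved on the whole
time interval, which therefore need not be subdivided. A difference quotient
estimate replaces the Galerkin approximation, and the spectrum is read off from
the completeness of the Laguerre polynomials.

The functional setting, the change of variables, the explicit eigenfunctions,
the conjugation with the square root of the Gaussian, and the equation for the
Fourier coefficients are taken from \cite{FPS} and its predecessor \cite{FP},
but no result of those papers is used. The study of Dirichlet quotients of
abstract evolution equations is classical \cite{AN}. Theorems on convergence to
an eigenvector, close in spirit to Proposition \ref{prop-limit}, are proved in
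\cite{FS,Gh,GGH} for parabolic problems and in \cite{RS} for holomorphic
strips. In \cite{GGH}, for instance, the perturbation is estimated in the norm
of the pivot space, which is impossible for a potential acting on the boundary.
Our use of the gap is a version of the principle that the error of a Rayleigh
quotient is quadratic in the residual \cite{K}; for a related use of the gap in
the frequency of caloric functions see \cite{HKM}.

Section \ref{sec-setting} contains the definitions, the results we quote, and
the main statements. Trace inequalities are derived in Section \ref{sec-ineq},
the evolution equation in Section \ref{sec-evol}, and the spectrum of $A$ in
Section \ref{sec-spec}. The core of the proof is in Sections \ref{sec-mono} and
\ref{sec-asym}.

\section{Functional setting and main results}\label{sec-setting}

Let $\Dom(H^s)$ be the space of $w\in L^2(\R^{N+1})$ whose space-time Fourier
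transform satisfies $|i\theta+|\xi|^2|^{s/2}\widehat w\in L^2(\R^{N+1})$, and let
\[
\dual{H^sw}{\phi}:=\int_{\R^{N+1}}(i\theta+|\xi|^2)^s\,\widehat w\,
\overline{\widehat\phi}\,d\xi\,d\theta .
\]
A weak solution of \eqref{eq-w} is a function $w\in\Dom(H^s)$ such that
$\kappa_s\dual{H^sw}\phi=\iint(\mu|x|^{-2s}+g)w\phi\,dx\,dt$ for all
$\phi\in C_c^\infty(\R^N\times(t_0-T,t_0))$.

We write $z=(x,y)\in\Rp:=\R^N\times(0,\infty)$ and set
\[
Q:=N+2-2s,\qquad G(z):=e^{-|z|^2/4},\qquad G_s(z,t):=t^{-Q/2}G(z/\sqrt t).
\]
In integrals over $\R^N$ these functions are evaluated at $y=0$. Let $X$ be the
completion of $C_c^\infty(\overline{\Rp})$ for the norm
$(\int y^{1-2s}(\phi^2+|\nabla\phi|^2)\,dz)^{1/2}$, and let $\Tr$ be the trace on
$\{y=0\}$. A weak solution of the extended problem
\begin{equation}\label{eq-W}
\begin{cases}
y^{1-2s}W_t=\dive(y^{1-2s}\nabla W)&\text{in }\Rp\times(t_0-T,t_0),\\
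-\lim_{y\to0^+}y^{1-2s}W_y=(\mu|x|^{-2s}+g)\Tr W&\text{on }\R^N\times(t_0-T,t_0)
\end{cases}
\end{equation}
is a function $W\in L^2_{loc}((t_0-T,t_0),X)$ such that
\begin{equation}\label{eq-W-weak}
\iint y^{1-2s}W\phi_t\,dz\,dt=\iint y^{1-2s}\nabla W\cdot\nabla\phi\,dz\,dt
-\iint\Big(\frac\mu{|x|^{2s}}+g\Big)\Tr W\,\Tr\phi\,dx\,dt
\end{equation}
for all $\phi\in C_c^\infty(\overline{\Rp}\times(t_0-T,t_0))$. The two problems are
linked by the extension theorem, which we need only to pass from $W$ to $w$.

\begin{theorem}[{\cite[Theorem 4.1, Remark 4.3]{BCS}}]\label{thm-ext}
For every $w\in\Dom(H^s)$ there is $W\in L^2_{loc}(\R,X)$ with $\Tr W=w$ such that
$\iint y^{1-2s}(\nabla W\cdot\nabla\phi-W\phi_t)\,dz\,dt=\kappa_s\dual{H^sw}{\Tr\phi}$
for all $\phi\in C_c^\infty(\overline{\Rp}\times\R)$. In particular, if $w$ weakly
solves \eqref{eq-w}, then $W$ weakly solves \eqref{eq-W}.
\end{theorem}

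We also quote the Hardy-trace and Sobolev-trace inequalities, see
\cite[Section 2]{FF}: for all $\psi\in C_c^\infty(\overline{\Rp})$,
\begin{equation}\label{ineq-flat}
\kappa_s\Lambda_{N,s}\int_{\R^N}\frac{\psi^2}{|x|^{2s}}\,dx\le\int_{\Rp}y^{1-2s}|\nabla\psi|^2dz,
\qquad
\|\psi(\cdot,0)\|^2_{L^{\frac{2N}{N-2s}}}\le C\int_{\Rp}y^{1-2s}|\nabla\psi|^2dz.
\end{equation}

Let $\cL:=L^2(\Rp,y^{1-2s}G\,dz)$ and let $\cH$ be the completion of
$C_c^\infty(\overline{\Rp})$ for the norm
$\nH U:=(\nL U^2+\nL{\nabla U}^2)^{1/2}$. Thus
$X\subset\cH\subset\cL\subset\cH^*$, and $\dual\cdot\cdot$ will denote the duality
between $\cH^*$ and $\cH$. By Proposition \ref{prop-ineq} below, $\Tr$ extends
to $\cH$ and
\[
\dual{AU_1}{U_2}:=\int_{\Rp}y^{1-2s}\nabla U_1\cdot\nabla U_2\,G\,dz
-\mu\int_{\R^N}\frac{\Tr U_1\Tr U_2}{|x|^{2s}}\,G\,dx
\]
defines a bounded symmetric operator $A:\cH\to\cH^*$. The equation $AY=\gamma Y$
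is the weak form of
\begin{equation}\label{eq-OU}
\begin{cases}
-\dive(y^{1-2s}\nabla Y)+y^{1-2s}\frac z2\cdot\nabla Y=\gamma y^{1-2s}Y&\text{in }\Rp,\\
-\lim_{y\to0^+}y^{1-2s}Y_y=\mu|x|^{-2s}\Tr Y&\text{on }\R^N.
\end{cases}
\end{equation}

To describe its solutions, let $\Sp:=\{\theta\in\Rp:|\theta|=1\}$, and let
$H^1(\Sp,\theta_{N+1}^{1-2s})$ be the completion of $C^\infty(\overline{\Sp})$ for
the weighted $H^1$-norm; it has a continuous trace in $L^2(\mathbb S^{N-1})$. By
\cite[Section 2.1]{FF}, there are numbers
$-\big(\frac{N-2s}2\big)^2<\nu_1\le\nu_2\le\dots\to+\infty$ and functions
$\psi_k\in H^1(\Sp,\theta_{N+1}^{1-2s})$, forming an orthonormal basis of
$L^2(\Sp,\theta_{N+1}^{1-2s})$, such that
\begin{equation}\label{eq-sphere}
\int_{\Sp}\theta_{N+1}^{1-2s}\nabla_{\mathbb S^N}\psi_k\cdot\nabla_{\mathbb S^N}\varphi\,dS
-\mu\int_{\mathbb S^{N-1}}\psi_k\varphi\,dS'
=\nu_k\int_{\Sp}\theta_{N+1}^{1-2s}\psi_k\varphi\,dS
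\end{equation}
for all $\varphi\in H^1(\Sp,\theta_{N+1}^{1-2s})$. For integers $m\ge0$ and $k\ge1$ put
\[
a_k:=\sqrt{\big(\tfrac{N-2s}2\big)^2+\nu_k}>0,\qquad
\alpha_k:=\frac{N-2s}2-a_k,\qquad \gamma_{m,k}:=m-\frac{\alpha_k}2,
\]
\[
Y_{m,k}(z):=|z|^{-\alpha_k}P_{k,m}\Big(\frac{|z|^2}4\Big)\psi_k\Big(\frac z{|z|}\Big),
\qquad \widetilde Y_{m,k}:=\frac{Y_{m,k}}{\nL{Y_{m,k}}},
\]
where $P_{k,m}(\xi):=\sum_{i=0}^m\frac{(-m)_i}{(a_k+1)_i}\frac{\xi^i}{i!}$ is the
Laguerre polynomial $L^{(a_k)}_m$ normalized by $P_{k,m}(0)=1$.

\begin{proposition}\label{prop-spec}
The functions $\widetilde Y_{m,k}$ belong to $\cH$, form an orthonormal basis of
$\cL$, and satisfy $A\widetilde Y_{m,k}=\gamma_{m,k}\widetilde Y_{m,k}$.
\end{proposition}

Since $\gamma_{m,k}\to+\infty$ as $m+k\to\infty$, it follows that for every
$\gamma\in\R$ the space $\ker(A-\gamma)$ is spanned by the finitely many
$\widetilde Y_{m,k}$ with $\gamma_{m,k}=\gamma$.

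The Almgren-Poon frequency of a solution $W$ of \eqref{eq-W}, with $w=\Tr W$, is
\[
\mathcal N(t):=(t_0-t)\,
\frac{\int_{\Rp}y^{1-2s}|\nabla W|^2G_s(\cdot,t_0-t)\,dz
-\int_{\R^N}\big(\frac\mu{|x|^{2s}}+g\big)w^2G_s(\cdot,t_0-t)\,dx}
{\int_{\Rp}y^{1-2s}W^2G_s(\cdot,t_0-t)\,dz}.
\]
We shall see that $\la\mapsto W(\la\,\cdot,t_0-\la^2)$ has a representative which
is continuous from $(0,\sqrt T)$ to $\cH$; all statements at fixed times refer to
it. The main result is the following.

\begin{theorem}\label{thm-W}
Assume \eqref{hp-mu}--\eqref{hp-g}, and let $W$ be a weak solution of
\eqref{eq-W} which does not vanish identically in $\Rp\times(t_0-T,t_0)$. Then
$W(\cdot,t)\not\equiv0$ for every $t\in(t_0-T,t_0)$, and there are $m_0\ge0$,
$k_0\ge1$ such that
\[
\lim_{t\to t_0^-}\mathcal N(t)=\gamma_{m_0,k_0}=:\gamma.
\]
Moreover, with $J_0:=\{(m,k):\gamma_{m,k}=\gamma\}$, there is
$Y=\sum_{(m,k)\in J_0}\beta_{m,k}\widetilde Y_{m,k}\ne0$ such that
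\begin{equation}\label{eq-conv}
\lim_{\la\to0^+}\ \sup_{t\in[\tau,1]}
\big\|\la^{-2\gamma}W(\la\sqrt t\,\cdot,t_0-\la^2t)-t^\gamma Y\big\|_{\cH}=0
\quad\text{for all }\tau\in(0,1).
\end{equation}
For every $\Lambda\in(0,\sqrt T)$ the coefficients are given by
\begin{multline}\label{eq-beta}
\beta_{m,k}=\Lambda^{-2\gamma}\int_{\Rp}y^{1-2s}W(\Lambda z,t_0-\Lambda^2)\widetilde Y_{m,k}\,G\,dz\\
+2\int_0^\Lambda\la^{2s-1-2\gamma}\bigg(\int_{\R^N}g(\la x,t_0-\la^2)\,
(\Tr W)(\la x,t_0-\la^2)\Tr\widetilde Y_{m,k}\,G\,dx\bigg)d\la.
\end{multline}
\end{theorem}

The limit \eqref{eq-conv} contains both of the convergences stated in
\cite{FPS}, namely in $L^2((\tau,1),\cH)$ and in $C^0([\tau,1],\cL)$. For the
nonlocal equation we deduce the following two statements.

\begin{theorem}\label{thm-w}
Assume \eqref{hp-mu}--\eqref{hp-g}, and let $w$ be a weak solution of
\eqref{eq-w} which does not vanish identically in $\R^N\times(t_0-T,t_0)$. Let
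$\gamma$ and $Y$ be given by Theorem \ref{thm-W} for its extension $W$. Then
$\Tr Y\ne0$ and, for all $\tau\in(0,1)$,
\[
\lim_{\la\to0^+}\ \sup_{t\in[\tau,1]}
\big\|\la^{-2\gamma}w(\la\sqrt t\,\cdot,t_0-\la^2t)-t^\gamma\Tr Y\big\|_{L^2(\R^N,G\,dx)}=0.
\]
\end{theorem}

\begin{corollary}\label{cor-ucp}
If a weak solution of \eqref{eq-W} is $O((|z|^2+t_0-t)^j)$ as
$(z,t)\to(0,t_0^-)$ for every $j\in\mathbb N$, then it vanishes for
$t\in(t_0-T,t_0)$. The same holds for weak solutions of \eqref{eq-w}, with $x$ in
place of $z$.
\end{corollary}

\section{Trace inequalities in Gaussian spaces}\label{sec-ineq}

Since $\dive(y^{1-2s}z)=Qy^{1-2s}$ and $y^{2-2s}$ vanishes at $y=0$, we have
\begin{equation}\label{eq-div}
\int_{\Rp}y^{1-2s}(z\cdot\nabla f+Qf)\,dz=0\quad\text{for all }f\in C_c^\infty(\overline{\Rp}).
\end{equation}

\begin{proposition}\label{prop-ineq}
The trace extends continuously to $\Tr:\cH\to L^2(\R^N,G\,dx)$. For all
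$U\in\cH$, $\eta>0$ and $f\in L^{\frac N{2s}}(\R^N)$,
\begin{align}
\kappa_s\Lambda_{N,s}\int_{\R^N}|x|^{-2s}(\Tr U)^2G\,dx&\le\nL{\nabla U}^2+\frac Q4\nL U^2,\label{ineq-hardy}\\
\int_{\R^N}(1+|x|^{-2s+\e})(\Tr U)^2G\,dx&\le\eta\nH U^2+C_\eta\nL U^2,\label{ineq-small}\\
\int_{\R^N}|f|(\Tr U)^2G\,dx&\le C\|f\|_{L^{\frac N{2s}}}\nH U^2.\label{ineq-sob}
\end{align}
\end{proposition}

\begin{proof}
By density we may take $U\in C_c^\infty(\overline{\Rp})$. Let $\psi:=U\sqrt G$, so
that $\sqrt G\,\nabla U=\nabla\psi+\frac z4\psi$. Squaring and using \eqref{eq-div}
with $f=\psi^2$, we find
\begin{equation}\label{eq-conj}
\int_{\Rp}y^{1-2s}\Big(|\nabla\psi|^2+\frac{|z|^2}{16}\psi^2\Big)dz=\nL{\nabla U}^2+\frac Q4\nL U^2.
\end{equation}
Now \eqref{ineq-flat} and H\"older's inequality give \eqref{ineq-hardy} and
\eqref{ineq-sob}. For $0<y<R$, the Cauchy-Schwarz inequality gives
$\psi(x,0)^2\le2\psi(x,y)^2+\frac{R^{2s}}s\int_0^\infty r^{1-2s}\psi_y(x,r)^2dr$.
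We average over $(0,R)$ with the weight $y^{1-2s}$, integrate in $x$ and use
\eqref{eq-conj}, obtaining
\[
\int_{\R^N}(\Tr U)^2G\,dx\le CR^{2s}\nH U^2+CR^{2s-2}\nL U^2\quad\text{for all }R>0.
\]
Together with \eqref{ineq-hardy}, this proves \eqref{ineq-small}, because for
every $\delta>0$ we have $1+|x|^{-2s+\e}\le\delta|x|^{-2s}+C_\delta$.
\end{proof}

\section{An evolution equation in Gaussian spaces}\label{sec-evol}

Let $W$ be a weak solution of \eqref{eq-W}. For $\sigma\in I:=(-\log T,+\infty)$
and $\la=e^{-\sigma/2}$ we define
\[
V(z,\sigma):=W(\la z,t_0-\la^2),\qquad q(x,\sigma):=\la^{2s}g(\la x,t_0-\la^2),
\]
\[
\dual{B(\sigma)U_1}{U_2}:=\int_{\R^N}q(\cdot,\sigma)\Tr U_1\Tr U_2\,G\,dx,
\qquad A_\sigma:=A-B(\sigma).
\]
In this section and in Sections \ref{sec-mono} and \ref{sec-asym}, a prime
denotes $d/d\sigma$, and operator norms are taken from $\cH$ to $\cH^*$.

\begin{proposition}\label{prop-B}
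There are $c,K,C>0$ and a nonnegative $\rho\in L^1(I)\cap L^\infty_{loc}(I)$ such
that, for all $U\in\cH$, $\sigma\in I$ and $h>0$,
\begin{gather}
\dual{AU}U+K\nL U^2\ge c\nH U^2,\qquad\dual{A_\sigma U}U+K\nL U^2\ge c\nH U^2,\label{ineq-coerc}\\
\|B(\sigma)\|\le Ce^{-\e\sigma/2},\qquad
\|B(\sigma+h)-B(\sigma)\|\le\int_\sigma^{\sigma+h}\rho.\label{ineq-B}
\end{gather}
\end{proposition}

\begin{proof}
By \eqref{hp-g} and $\la<\sqrt T$, we have $|q|\le C\la^\e(1+|x|^{-2s+\e})$. Hence
\eqref{ineq-small} gives the first bound in \eqref{ineq-B}. With
$\vartheta:=\max\{\mu,0\}/(\kappa_s\Lambda_{N,s})<1$, inequality \eqref{ineq-hardy} yields
\[
\dual{AU}U\ge(1-\vartheta)\nH U^2-\big(1+\tfrac Q4\big)\nL U^2.
\]
Using \eqref{ineq-small} with $\eta$ small, we obtain \eqref{ineq-coerc} on the
whole of $I$. Finally, in the sense of distributions,
\[
q'=-\la^{2s}\big(sg+\tfrac12x\cdot\nabla g\big)(\la x,t_0-\la^2)+\la^{2s+2}g_t(\la x,t_0-\la^2).
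\]
The first term obeys the same pointwise bound as $q$. The second has
$L^{\frac N{2s}}$-norm equal to $\la^2\|g_t(\cdot,t_0-\la^2)\|_{L^{N/2s}}$. By
\eqref{ineq-small} and \eqref{ineq-sob}, for
$U_1,U_2\in C_c^\infty(\overline{\Rp})$ the derivative of the continuous function
$\sigma\mapsto\dual{B(\sigma)U_1}{U_2}$ is thus bounded by
$\rho(\sigma)\nH{U_1}\nH{U_2}$, where
\[
\rho(\sigma):=C\big(e^{-\e\sigma/2}+e^{-\sigma}\|g_t(\cdot,t_0-e^{-\sigma})\|_{L^{\frac N{2s}}}\big).
\]
This gives the second bound in \eqref{ineq-B}, and
$\rho\in L^1(I)\cap L^\infty_{loc}(I)$ by \eqref{hp-gt}.
\end{proof}

\begin{proposition}\label{prop-V}
The function $V$ belongs to $H^1_{loc}(I,\cH)$ and
\begin{equation}\label{eq-V}
V'+A_\sigma V=0\quad\text{a.e. in }I.
\end{equation}
\end{proposition}

\begin{proof}
Clearly $V\in L^2_{loc}(I,X)\subset L^2_{loc}(I,\cH)$. Given
$\zeta\in C_c^\infty(\overline{\Rp}\times I)$, we test \eqref{eq-W-weak} with the
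function $\phi$ defined by $\phi(\la z,t_0-\la^2)=\la^{-Q}\zeta(z,\sigma)$. It satisfies
$\phi_t(\la z,t_0-\la^2)=\la^{-Q-2}\big(\zeta'+\frac12(z\cdot\nabla\zeta+Q\zeta)\big)$.
Changing variables and applying \eqref{eq-div}, by density, to $f=V\zeta$, we get
\[
\iint y^{1-2s}V\zeta'\,dz\,d\sigma
=\iint y^{1-2s}\nabla V\cdot\Big(\nabla\zeta+\frac z2\zeta\Big)dz\,d\sigma
-\iint\Big(\frac\mu{|x|^{2s}}+q\Big)\Tr V\Tr\zeta\,dx\,d\sigma.
\]
For $\zeta=\chi(\sigma)U(z)G(z)$, with $\chi\in C_c^\infty(I)$ and
$U\in C_c^\infty(\overline{\Rp})$, this reads
$\int\chi'\ps VU=\int\chi\dual{A_\sigma V}U$. Hence $V'\in L^2_{loc}(I,\cH^*)$ and
\eqref{eq-V} holds.

For $h>0$, the difference quotient $V_h:=(V(\cdot+h)-V)/h$ solves
\[
V_h'+A_\sigma V_h=f_h:=\frac{B(\sigma+h)-B(\sigma)}h\,V(\sigma+h).
\]
As $h\to0^+$, both $V_h$ and $f_h$ stay bounded in $L^2_{loc}(I,\cH^*)$, the latter
because $\rho$ is locally bounded. We test with $\chi^2V_h$ and use the standard
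identity $(\nL{V_h}^2)'=2\dual{V_h'}{V_h}$, see \cite[Chapter III, Lemma 1.2]{T}.
By \eqref{ineq-coerc} and $\nL{V_h}^2\le\|V_h\|_{\cH^*}\nH{V_h}$,
\[
c\int_I\chi^2\nH{V_h}^2\le\int_I\Big((K\chi^2+\chi\chi')\nL{V_h}^2+\chi^2\dual{f_h}{V_h}\Big)
\le C_\chi\Big(\int_I\chi^2\nH{V_h}^2\Big)^{1/2}.
\]
Thus $V_h$ is bounded in $L^2_{loc}(I,\cH)$, and so $V'\in L^2_{loc}(I,\cH)$.
\end{proof}

\section{Spectrum of the weighted Ornstein-Uhlenbeck operator}\label{sec-spec}

We use the completeness of the Laguerre polynomials $L_m^{(a)}$ in
$L^2((0,\infty),\xi^ae^{-\xi}d\xi)$ for $a>-1$, and of the Hermite polynomials $H_j$ in
$L^2(\R,e^{-\xi^2}d\xi)$, see \cite[Theorem 5.7.1]{Sz}.

\begin{proof}[Proof of Proposition \ref{prop-spec}]
In polar coordinates, $y^{1-2s}G\,dz=d\omega(r)\,\theta_{N+1}^{1-2s}dS$ with
$d\omega:=r^{Q-1}e^{-r^2/4}dr$. Write $Y_{m,k}=R_{m,k}(r)\psi_k(\theta)$. The
substitution $\xi=r^2/4$ turns $r^{-2\alpha_k}d\omega$ into a multiple of
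$\xi^{a_k}e^{-\xi}d\xi$. So, for each $k$, the functions $R_{m,k}$ form a complete
orthogonal system in $L^2(d\omega)$. Hence the $\widetilde Y_{m,k}$ form an
orthonormal basis of $\cL$.

Fix $R=R_{m,k}$. The integral $\int(R_r^2+R^2+r^{-2}R^2)\,d\omega$ is finite, its
density being $O(r^{2a_k-1})$ at the origin. We can therefore approximate
$R\psi_k$ in the norm of $\cH$ by replacing $\psi_k$ with smooth functions and
multiplying $R$ by cut-offs $\chi\in C_c^\infty(0,\infty)$ with $|\chi_r|\le C/r$. It
follows that $Y_{m,k}\in\cH$, with trace $R(|x|)\psi_k(x/|x|)$.

Laguerre's equation $\xi P_{\xi\xi}+(a_k+1-\xi)P_\xi+mP=0$ for $P=P_{k,m}$ and the
identity $\alpha_k(\alpha_k+2-Q)=\nu_k$ give
\[
-R_{rr}-\Big(\frac{Q-1}r-\frac r2\Big)R_r+\frac{\nu_k}{r^2}R=\gamma_{m,k}R.
\]
For $\phi\in C_c^\infty(\overline{\Rp})$ let
$\phi_k(r):=\int_{\Sp}\theta_{N+1}^{1-2s}\phi(r\theta)\psi_k\,dS$. Using
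\eqref{eq-sphere} with $\varphi=\phi(r\,\cdot)$ and then integrating by parts, we obtain
\[
\dual{AY_{m,k}}\phi=\int_0^\infty\Big(R_r(\phi_k)_r+\frac{\nu_k}{r^2}R\phi_k\Big)d\omega
=\gamma_{m,k}\int_0^\infty R\phi_k\,d\omega=\gamma_{m,k}\ps{Y_{m,k}}\phi.
\]
There is no boundary term at $r=0$, since $r^{Q-1}R_r=O(r^{\frac{N-2s}2+a_k})$.
\end{proof}

The next fact is needed only for the assertion $\Tr Y\ne0$ in Theorem
\ref{thm-w}. In \cite{FPS} it is deduced from a unique continuation theorem for
degenerate elliptic equations. We use instead the polynomial eigenfunctions of
the case $\mu=0$, which also occur in \cite{AT}.

\begin{proposition}\label{prop-trace}
If $Y\in\cH$, $AY=\gamma Y$ and $\Tr Y=0$, then $Y=0$.
\end{proposition}

\begin{proof}
Since its trace vanishes, $Y$ also solves \eqref{eq-OU} weakly with $\mu=0$. For
$\mu=0$, the products $H_{j_1}(x_1/2)\cdots H_{j_N}(x_N/2)L_m^{(-s)}(y^2/4)$ are
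eigenfunctions with eigenvalues $m+\frac12\sum_ij_i$, and they form an orthogonal
basis of $\cL$. Hence $Y$ is a finite combination of them, and so a polynomial in
$x$ and $y^2$. If $Y\ne0$, let $y^{2j}p(x)$ be its lowest nonzero term in $y$; then
$j\ge1$. The coefficient of $y^{2j-2}$ in
$\Delta Y+\frac{1-2s}yY_y-\frac z2\cdot\nabla Y+\gamma Y=0$ is $4j(j-s)p(x)$, so
$p=0$, a contradiction.
\end{proof}

\section{An Almgren-Poon type monotonicity formula}\label{sec-mono}

From now on $W\not\equiv0$. By Proposition \ref{prop-V}, $V$ is continuous with
values in $\cH$. On the open set where $V\ne0$ we define
\[
Z:=\frac V{\nL V},\qquad F(\sigma):=\dual{A_\sigma Z}Z.
\]
A change of variables shows that $F(\sigma)=\mathcal N(t_0-e^{-\sigma})$. On this set
$Z$ is locally $H^1$ with values in $\cH$, and \eqref{eq-V} gives
\begin{equation}\label{eq-Z}
(\log\nL V)'=-F,\qquad Z'=-(A_\sigma-F)Z,\qquad\ps Z{Z'}=0.
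\end{equation}

\begin{proposition}\label{prop-mono}
We have $V(\sigma)\ne0$ for all $\sigma\in I$, and $F$ has a finite limit $\gamma$ as
$\sigma\to+\infty$. Moreover, for some $\sigma_1\in I$,
\begin{equation}\label{eq-bounds}
\sup_{\sigma\ge\sigma_1}\nH{Z(\sigma)}<+\infty,\qquad\int_{\sigma_1}^\infty\nL{Z'}^2\,d\sigma<+\infty.
\end{equation}
\end{proposition}

\begin{proof}
Choose $\sigma_1$ with $V(\sigma_1)\ne0$, and let $[\sigma_1,\sigma^*)$ be the maximal
such interval on which $V\ne0$. There $F$ is locally absolutely continuous. By the
symmetry of $A_\sigma$ and \eqref{ineq-B}, we have
$|F'-2\dual{A_\sigma Z}{Z'}|\le\rho\nH Z^2$ a.e., while
$\dual{A_\sigma Z}{Z'}=-\nL{Z'}^2$ by \eqref{eq-Z}. Taking \eqref{ineq-coerc} into
account, we conclude that
\begin{equation}\label{eq-mono}
\big|F'+2\nL{Z'}^2\big|\le\rho\nH Z^2\le c^{-1}\rho\,(F+K).
\end{equation}
Since $F+K>0$ and $\rho\in L^1(I)$, Gronwall's lemma shows that $F$ is bounded on
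$[\sigma_1,\sigma^*)$. By the first identity in \eqref{eq-Z}, $\nL V$ cannot reach
zero in finite time, so $\sigma^*=+\infty$. Also, $(\nL V^2)'\le2K\nL V^2$ on $I$ by
\eqref{eq-V} and \eqref{ineq-coerc}, so $V$ cannot vanish before $\sigma_1$ either.

The bound on $F$ and \eqref{ineq-coerc} give the first part of \eqref{eq-bounds}.
By \eqref{eq-mono}, the function $F(\sigma)+2\int_{\sigma_1}^\sigma\nL{Z'}^2$ has an
integrable derivative, hence a finite limit at $+\infty$. As $F>-K$, the integral
converges, and then so does $F$.
\end{proof}

\section{The asymptotic analysis}\label{sec-asym}

Let $\gamma$ be the limit of $F$, and let $\Pi$ be the orthogonal projection of
$\cL$ onto $\ker(A-\gamma)$. We do not yet know that $\gamma$ is an eigenvalue, so
$\Pi=0$ is allowed.

\begin{proposition}\label{prop-gap}
There are $\delta,C>0$ such that
\[
\nH{U-\Pi U}\le C\|(A-\xi)U\|_{\cH^*}\quad\text{for all }U\in\cH\text{ and }|\xi-\gamma|\le\delta.
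\]
\end{proposition}

\begin{proof}
Enumerate the pairs $(\widetilde Y_{m,k},\gamma_{m,k})$ as $(e_j,\gamma_j)$. By
\eqref{ineq-coerc}, $\dual{(A+K)\,\cdot}\cdot$ is an equivalent scalar product on
$\cH$. Since $\dual{(A+K)e_j}U=(\gamma_j+K)\ps{e_j}U$, the vectors
$(\gamma_j+K)^{-1/2}e_j$ form an orthonormal basis for it. With $u_j:=\ps U{e_j}$ we
thus have, up to constant factors independent of $U$ and $\xi$,
\[
\nH{U-\Pi U}^2\asymp\sum_{\gamma_j\ne\gamma}(\gamma_j+K)u_j^2,\qquad
\|(A-\xi)U\|_{\cH^*}^2\asymp\sum_j\frac{(\gamma_j-\xi)^2}{\gamma_j+K}u_j^2.
\]
Let $2\delta:=\min_{\gamma_j\ne\gamma}|\gamma_j-\gamma|$. Because $\gamma_j\to+\infty$, we
have $\delta>0$, and there is $c_1>0$ such that
$|\gamma_j-\xi|\ge\frac12|\gamma_j-\gamma|\ge c_1(\gamma_j+K)$ whenever
$\gamma_j\ne\gamma$ and $|\xi-\gamma|\le\delta$. The claim follows term by term.
\end{proof}

\begin{proposition}\label{prop-limit}
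As $\sigma\to+\infty$, $e^{\gamma\sigma}V(\sigma)$ converges in $\cH$ to some
$Y\in\ker(A-\gamma)\setminus\{0\}$. For every $e\in\ker(A-\gamma)$ and $\sigma_0\in I$,
\begin{equation}\label{eq-coeff}
\ps Ye=\exp(\gamma\sigma_0)\ps{V(\sigma_0)}e
+\int_{\sigma_0}^\infty\exp(\gamma\sigma)\dual{B(\sigma)V(\sigma)}e\,d\sigma,
\end{equation}
and the integral converges absolutely.
\end{proposition}

\begin{proof}
We work on a half-line $[\sigma_2,\infty)\subset[\sigma_1,\infty)$ on which
$|F-\gamma|\le\delta$, and we put $Z^\perp:=Z-\Pi Z$. By \eqref{eq-Z},
$(A-F)Z=BZ-Z'$. Proposition \ref{prop-gap}, \eqref{ineq-B} and \eqref{eq-bounds} give
\begin{equation}\label{eq-key}
\nH{Z^\perp}\le C\big(\nL{Z'}+e^{-\e\sigma/2}\big)\in L^2(\sigma_2,\infty).
\end{equation}
Since $A-\gamma$ is symmetric and annihilates $\Pi Z$,
\begin{equation}\label{eq-quad}
F-\gamma=\dual{(A-\gamma)Z^\perp}{Z^\perp}-\dual{BZ}Z.
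\end{equation}
Hence $|F-\gamma|\le C(\nH{Z^\perp}^2+e^{-\e\sigma/2})$ is integrable. By
\eqref{eq-Z}, $\gamma-F$ is the derivative of $\log(e^{\gamma\sigma}\nL V)$, so that
\begin{equation}\label{eq-ell}
e^{\gamma\sigma}\nL{V(\sigma)}\to\ell\in(0,+\infty).
\end{equation}

The function $\nL{Z^\perp}^2$ and its derivative $2\ps{Z^\perp}{Z'}$ are both
integrable, by \eqref{eq-key} and \eqref{eq-bounds}. Therefore $\nL{Z^\perp}\to0$,
and \eqref{ineq-coerc} and \eqref{eq-quad} yield
\[
c\nH{Z^\perp}^2\le F-\gamma+\dual{BZ}Z+(\gamma+K)\nL{Z^\perp}^2\to0.
\]
In view of \eqref{eq-ell}, this means that $e^{\gamma\sigma}(V-\Pi V)\to0$ in $\cH$.

Finally, for $e\in\ker(A-\gamma)$, equation \eqref{eq-V} gives
\[
\big(\exp(\gamma\sigma)\ps Ve\big)'=\exp(\gamma\sigma)\dual{BV}e
=O\big(\exp(-\e\sigma/2)\big),
\]
where we used \eqref{ineq-B}, \eqref{eq-bounds} and \eqref{eq-ell}. As
$\ker(A-\gamma)$ has finite dimension, $e^{\gamma\sigma}\Pi V$ converges in $\cH$ to
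some $Y\in\ker(A-\gamma)$, and \eqref{eq-coeff} holds. Thus
$e^{\gamma\sigma}V\to Y$ in $\cH$, and $\nL Y=\ell>0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-W}]
By Proposition \ref{prop-mono}, $W(\cdot,t)\not\equiv0$ for every $t$ and
$\mathcal N(t)\to\gamma$. By Propositions \ref{prop-limit} and \ref{prop-spec},
$\gamma=\gamma_{m_0,k_0}$ for some $(m_0,k_0)$, and
$Y=\sum_{J_0}\beta_{m,k}\widetilde Y_{m,k}\ne0$ with
$\beta_{m,k}=\ps Y{\widetilde Y_{m,k}}$. Formula \eqref{eq-beta} is \eqref{eq-coeff}
for $e=\widetilde Y_{m,k}$ and $\sigma_0=-2\log\Lambda$, after the substitution
$\sigma=-2\log\la$. To prove \eqref{eq-conv}, note that
\[
\la^{-2\gamma}W(\la\sqrt t\,\cdot,t_0-\la^2t)-t^\gamma Y
=t^\gamma\big(e^{\gamma\sigma}V(\sigma)-Y\big),\qquad\sigma=-\log(\la^2t),
\]
and that $\sigma\to+\infty$ as $\la\to0^+$, uniformly for $t\in[\tau,1]$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-w} and Corollary \ref{cor-ucp}]
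If $w$ is nontrivial for $t\in(t_0-T,t_0)$, then so is the extension $W$ given by
Theorem \ref{thm-ext}. Theorem \ref{thm-w} follows by applying the continuous
operator $\Tr:\cH\to L^2(\R^N,G\,dx)$ to \eqref{eq-conv} and using Proposition
\ref{prop-trace}.

If a nontrivial solution $W$, respectively $w$, vanished to infinite order at
$(0,t_0)$, its rescalings in Theorem \ref{thm-W}, respectively Theorem
\ref{thm-w}, would tend to zero on bounded sets. This contradicts $Y\ne0$,
respectively $\Tr Y\ne0$.
\end{proof}

\end{document}
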